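\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fN}{\mathfrak N}
\newcommand{\m}{\mathsf m}
\newcommand{\rr}{\mathsf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pg}{Pg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
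\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}

\title[Ray class groups of large conductor]{The $2$-part of ray class groups of large conductor of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pagano and Sofos determined the distribution of the ray class sequences of imaginary quadratic fields at the level of $4$-ranks, for a fixed odd conductor $c$. We prove their law for discriminants up to $X$ uniformly in the optimal range of $c$. For every $c$ up to an arbitrary power of $X$ we determine the distribution of the entire $2$-part of the sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $c$ is an odd square-free positive integer with $\omega(c)$ prime factors, of which $\omega_3(c)$ are $3\pmod 4$. We consider the fields $K=\Q(\sqrt{-n})$ with $n\equiv3\pmod 4$ square-free and $3<n\le X$, and we write $\Cl(K,c)$ for the ray class group of conductor $c$. We let $X\to\infty$ and allow $c$ to vary with $X$ in any manner subject to
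\begin{equation}\label{range}
\omega(c)=o(\log X),\qquad \log c\le(\log X)^A,
\end{equation}
where $A\ge2$ is arbitrary but fixed. This range contains all $c\le X^A$. Put $\eta_j=\prod_{i=1}^j(1-2^{-i})$ for $0\le j\le\infty$. Here is the simplest consequence of our results.

\begin{theorem}\label{thm:rank}
Assume \eqref{range}. Among the fields $K$ in which all prime factors of $c$ are inert, the proportion with $\rk_4\Cl(K)=j_1$ and $\rk_4\Cl(K,c)=j_2$ is
\[
\frac{\eta_\infty}{\eta_{j_1}^2\,2^{j_1^2}}\cdot
\frac{\#\{f\in\Hom(\F_2^{j_1},\F_2^{\omega_3(c)}):\ \rk f=\omega(c)+j_1-j_2\}}{2^{j_1\omega_3(c)}},
\]
up to errors whose absolute values, summed over all $j_1,j_2$, tend to $0$.
\end{theorem}

For $c=1$ this is due to Fouvry and Kl\"uners \cite{FK}, and for fixed $c$ it is \cite[Theorem 1.1]{PS} of Pagano and Sofos. As in their work, it comes from a statement about exact sequences.

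A \emph{type} is a ring $R=\prod_{l\mid c}R_l$, where $R_l$ is $\F_{l^2}$ or $\F_l\times\F_l$. Let $\cF(R;X)$ be the set of fields $K$ as above with $\mathcal O_K/c\cong R$. Let $T_l$ be the $2$-Sylow subgroup of the norm one elements of $R_l^*$, and put $T=T_R=(\prod_{l\mid c}T_l)/\langle-1\rangle$. Write $\tau$ for complex conjugation. The $2$-part of the principal genus, $\Pg(K,c)=(1-\tau)\Cl(K,c)[2^\infty]$, lies in an exact sequence
\begin{equation}\label{seq}
0\to T\to\Pg(K,c)\to 2\Cl(K)[2^\infty]\to0 .
\end{equation}
The sequence studied in \cite{PS} is a push-out of this one (see \S\ref{s:model}). We prefer \eqref{seq} because it exists for every $K$ of type $R$, however large $c$ is. Let $\delta_K\colon(2\Cl(K))[2]\to T/2T$ be its connecting map.

\begin{theorem}\label{thm:delta}
Assume \eqref{range}. Then, uniformly in $R$, the family $\cF(R;X)$ is non-empty for large $X$ and
\[
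\sum_{j\ge0}\ \sum_{Y\subseteq T/2T}\left|\frac{\#\{K\in\cF(R;X):\rk_4\Cl(K)=j,\ \im\delta_K=Y\}}{\#\cF(R;X)}
-\frac{\eta_\infty}{\eta_j^2\,2^{j^2}}\frac{\#\Epi(\F_2^j,Y)}{\#\Hom(\F_2^j,T/2T)}\right|\to0,
\]
where $Y$ runs over subspaces.
\end{theorem}

Our main result concerns the whole of \eqref{seq}. Let $\mathcal S(R)$ be the set of pairs consisting of a finite abelian $2$-group $G$ and a class in $\Ext_\Z(G,T)$, taken up to isomorphisms of $G$ and ring automorphisms of $R$. Let $\mu_R$ be the probability measure on $\mathcal S(R)$ obtained by choosing $G$ with the Cohen--Lenstra probability $\eta_\infty/\#\Aut(G)$ and then choosing the class uniformly. Write $\sigma(K)\in\mathcal S(R)$ for the class of \eqref{seq}.

\begin{theorem}\label{thm:main}
Uniformly for $c\le X^A$ and all types $R$ we have
\[
\sum_{\sigma\in\mathcal S(R)}\left|\frac{\#\{K\in\cF(R;X):\sigma(K)=\sigma\}}{\#\cF(R;X)}-\mu_R(\sigma)\right|\to0 .
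\]
The same holds in the whole range \eqref{range} under the following weak form of GRH:
\begin{enumerate}
\item[(Z)] there is $\sigma_0<1$ such that no Dedekind zeta function of a Galois $2$-extension of $\Q$ vanishes for $\Re s>\sigma_0$.
\end{enumerate}
\end{theorem}

For fixed $c$ this contains the heuristic principle of \cite[\S3]{PS} for bounded test functions. The point of the theorem is the size of $c$, which may greatly exceed the discriminant. Neither condition in \eqref{range} can be relaxed, even for $4$-ranks.

\begin{theorem}\label{thm:sharp}
\emph{(i)} If $\omega(c)\gg\log X$, the conclusion of Theorem~\ref{thm:delta} fails for every choice of types.

\emph{(ii)} Theorem~\ref{thm:delta} becomes false if $A$ in \eqref{range} is replaced by any function of $X$ tending to infinity.
\end{theorem}

For prime $c\le X^A$, the mere non-emptiness of both families $\cF(R;X)$ implies Vinogradov's conjecture on the least quadratic non-residue. Some deep input on Dirichlet characters is therefore unavoidable. We use the quasi-Riemann hypothesis, proved in the recent preprint \cite{OAI} (see also \cite{Liu}):
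\begin{equation}\label{qrh}
\text{no Dirichlet $L$-function vanishes for }\Re s>7/8 .
\end{equation}
It enters only in Lemma~\ref{lem:char} and in Theorem~\ref{thm:sharp}(ii). \emph{If $c\le X^A$ has all its prime factors at most $X^{o(1)}$, and in particular if $c\le X^{o(1)}$, then our proofs of Theorems \ref{thm:rank}--\ref{thm:main} are independent of \eqref{qrh}.} Hypothesis (Z) is used only for the second assertion of Theorem~\ref{thm:main}. As in \cite{PS}, we treat odd discriminants. We do not claim a rate of convergence.

\subsection{Comparison with the literature}
The conjecture of Cohen--Lenstra \cite{CL} and Gerth \cite{Ge} for $2\Cl(K)[2^\infty]$ was proved by Smith \cite{Sm1,Sm2}. The case $c=1$ of Theorem~\ref{thm:main} is thus his, although we do not use it. Varma \cite{Va} found the mean size of the $3$-torsion of ray class groups of fixed conductor. Bartel and Pagano \cite{BP} extended the model of \cite{PS} to real quadratic fields, at odd primes and again for a fixed conductor. For the analogous $2$-Selmer groups, Bortolussi \cite{Bo} has recently obtained the first moment in progressions of modulus at most a power of $\log X$.

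In our range a type is a subfamily of relative density $2^{-\omega(c)}$, and the number of outcomes to be distinguished is also exponential in $\omega(c)$. The error terms in \cite{FK,PS} save a small power of $\log X$, and those in \cite{Sm1,Sm2} save much less, so they cannot simply be summed. At the level of $4$-ranks we evaluate each twisted moment by the method of linked indices of Heath-Brown \cite{HB} and Fouvry--Kl\"uners. We then prove a separate bound which makes the error terms summable over all twists.

Beyond $4$-ranks we obtain a power saving. We express \eqref{seq} through the Magnus coefficients of Frobenius elements in Koch's presentation \cite{Ko}. For class groups such descriptions, by arithmetic analogues of Milnor's link invariants \cite{Mi}, are due to Morishita \cite{Mo}; see also \cite{KP}. From Smith we take the use of boxes, the idea that differences over cubes of discriminants are governed by Frobenius symbols, and the appeal to a bilinear sieve. Two features of our argument give the uniformity. First, one presentation serves all discriminants at once, so the terms that we cannot evaluate are explicit functions of fewer primes, and Cauchy's inequality removes them. Second, an exact form of Milnor's cyclic symmetry lets us treat every character of the space of extensions, and not only the generic ones.

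\subsection{Organization of the material}
In \S\ref{s:alg} we compare \eqref{seq} with the sequence of \cite{PS} and give generators and relations for it. In \S\ref{s:main} we reduce Theorems \ref{thm:delta} and \ref{thm:main} to two propositions. The first is proved in \S\S\ref{s:mom}--\ref{s:dist} and the second in \S\ref{s:high}. Theorem~\ref{thm:sharp} is proved in \S\ref{s:sharp}.

\begin{notation}
The letters $l,p,q,v$ denote primes, which are odd unless they index a sum over all primes. We write $[a/b]\in\F_2$ for the additive Jacobi symbol, $\nu_p=[-1/p]$, and $\chi_4$ for the non-principal character modulo $4$. Square-free integers are identified with vectors over $\F_2$ indexed by the primes. The letter $\kappa$ denotes a positive constant, which may change from line to line. It and all implied constants may depend on $A$ and on the parameters declared to be fixed, but not on $X,c,R$.
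\end{notation}

\section{Ray class sequences and the principal genus}\label{s:alg}

\subsection{Comparison with the model of Pagano and Sofos}\label{s:model}
Let $K$ have type $R$. Let $C$ and $U$ be the $2$-parts of $\Cl(K,c)$ and $R^*/\langle-1\rangle$, written additively, and put $G=2\Cl(K)[2^\infty]$. By Hilbert's Theorem 90 we have $(1-\tau)U=T$. Suppose that $x\in C$ and $(1-\tau)x\in U$. Then $x$ maps into $\Cl(K)[2]$, which is generated by ramified primes. So $x\in C^\tau+U$ and $(1-\tau)x\in T$. This proves that \eqref{seq} is exact.

Let $W_R\subseteq U$ be generated by $2U$ and the image of $(\Z/c\Z)^*$. Since $(1+\tau)C\subseteq W_R$, we have $T\subseteq W_R$ and $2C+W_R=\Pg(K,c)+W_R$. Hence the push-out of \eqref{seq} along $T\subseteq W_R$ is
\[
0\to W_R\to 2C+W_R\to G\to0 .
\]
When $W_R\subseteq2C$ this is the sequence of \cite[\S3]{PS}. It is shown there that for fixed $c$ this inclusion holds for almost all $K$. The heuristic of \cite{PS} asks for equidistribution in a subgroup of ``embeddable'' extensions, and this subgroup is the image of $\Ext_\Z(G,T)$. Indeed, the argument just given applies to any embeddable extension. Conversely, by Theorem~\ref{thm:main} each class in the image comes from a field with $W_R\subseteq 2C$, and so is embeddable. Thus Theorem~\ref{thm:main} implies that heuristic for bounded test functions.

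Suppose that all $l\mid c$ are inert. Then $W_R=2U\subseteq2C$ for every $K$, and $W_R/2W_R=\prod_l\F_{l^2}^{*2}/\F_{l^2}^{*4}$. The image of $T$ in this group is the product of the factors with $l\equiv3\pmod4$. Moreover $\rk_4\Cl(K,c)=\omega(c)+\rk_4\Cl(K)-\rk\delta'$, where $\delta'$ is $\delta_K$ followed by $T/2T\to W_R/2W_R$. Therefore Theorem~\ref{thm:delta} implies Theorem~\ref{thm:rank}.

\subsection{Magnus coefficients}
Let $\fG$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified at $2$; ramification at $\infty$ is allowed. For each odd $p$ fix an embedding $\overline\Q\to\overline\Q_p$, a generator of tame inertia, and a Frobenius element fixing $\sqrt{p^*}$, where $p^*=(-1)^{\nu_p}p$. The inertia generators are dual to the basis of $H^1(\fG,\F_2)$ given by the fields $\Q(\sqrt{p^*})$. So $\fG=\fF/\mathfrak R$, where $\fF$ is the free pro-$2$ group on generators $x_p$ converging to $1$, which map to the inertia generators, and $\mathfrak R$ lies in the Frattini subgroup. Fix, once and for all, lifts $y_p\in\fF$ of the Frobenius elements and $x_\infty\in\fF$ of a complex conjugation.

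The following is Koch's presentation \cite[Chapter 11]{Ko}, whose proof we recall.

\begin{lemma}\label{lem:koch}
The elements $y_px_py_p^{-1}x_p^{-p}$ generate $\mathfrak R$ as a closed normal subgroup.
\end{lemma}

\begin{proof}
Otherwise they lie in a closed subgroup $\mathfrak R'$ of index $2$ in $\mathfrak R$ which is normal in $\fF$. Consider the obstruction in $\mathrm{Br}(\Q)[2]$ to lifting $\Gal(\overline\Q/\Q)\to\fG$ to $\fF/\mathfrak R'$. It vanishes at odd $p$, because the tame relation holds in $\fF/\mathfrak R'$. It vanishes at $2$, where there is no ramification. By reciprocity it vanishes globally. A lift can be made unramified at $2$ by a quadratic twist, and it then splits $\fF/\mathfrak R'\to\fG$. This is impossible, as the kernel lies in the Frattini subgroup.
\end{proof}

Put $\xi_p=x_p-1$, and let $\xi_w$ be the monomial attached to a word $w$ in the odd primes. Each $g\in\Z_2[[\fF]]$ is uniquely a formal series $\sum_w\m(w;g)\xi_w$. We allow odd square-free integers as letters by setting
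\[
\m(d_1,\dots,d_m;g)=\sum_{q_1\mid d_1,\dots,q_m\mid d_m}\m(q_1,\dots,q_m;g).
\]
We have $\m(w;gh)=\sum_{w=w_1w_2}\m(w_1;g)\m(w_2;h)$. If $g\in\fF$ and the letters of $w_1$ are coprime to those of $w_2$, the shuffle relation of Chen, Fox and Lyndon \cite{CFL} states that
\begin{equation}\label{shuffle}
\m(w_1;g)\,\m(w_2;g)=\sum_{w\text{ a shuffle of }w_1,w_2}\m(w;g).
\end{equation}
Modulo $2$ we have $\m(q;y_p)=[p/q]$ for $q\ne p$, as well as $\m(p;y_p)=0$ and $\m(p;x_\infty)=\nu_p$. For $\rr_v=y_vx_v-x_v^vy_v$ we find, modulo $2$,
\begin{equation}\label{relator}
\m(d_1,\dots,d_m;\rr_v)=\one_{v\mid d_m}\m(d_1,\dots,d_{m-1};y_v)+\sum_{h\ge1}\binom vh\one_{v\mid d_1,\dots,d_h}\m(d_{h+1},\dots,d_m;y_v).
\end{equation}
This vanishes for $m=1$. A \emph{segment} of a word is a block of consecutive letters. By Lemma~\ref{lem:koch}, the function $\m(w;\cdot)\bmod2$ descends to $\fG$ if $\m(w';\rr_v)$ is even for all $v$ and all segments $w'$ of $w$.

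\begin{lemma}\label{lem:rec}
There are $C_v(w_1,w_3)\in\Z_2$, with every $C_v(\emptyset,\emptyset)$ odd, such that
\[
x_\infty^2-1=\sum_v\sum_{w_1,w_3}C_v(w_1,w_3)\,\xi_{w_1}\rr_v\,\xi_{w_3}.
\]
\end{lemma}

\begin{proof}
Every monomial of $\rr_v$ contains $\xi_v$. So series of this shape converge, and by compactness they form a closed ideal. It contains $x_\infty^2-1$ by Lemma~\ref{lem:koch}. Write $C_v=C_v(\emptyset,\emptyset)$. Comparing coefficients of $\xi_p\xi_q$ modulo $2$ gives $C_p\equiv C_q$ if $\nu_q=0$ and $[p/q]=1$. Any two primes $p$ admit a common such $q$, so all $C_v$ have the same parity. The coefficient of $\xi_3^2$ shows that $C_3$ is odd.
\end{proof}

We extend $C_v$ to square-free letters in the same way as $\m$.

\subsection{Generators and relations}
By local class field theory, the inertia generator at $l\mid c$ determines a generator of the $2$-part of $\F_l^*$ or $\F_{l^2}^*$. Applying $1-\tau$ to it gives a generator $t_l$ of $T_l$, which depends only on $R_l$.

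Let $K=\Q(\sqrt{-n})$ have type $R$. Identify $\mathcal O_K/c$ with $R$ by means of the fixed embeddings, and let $\chi_K\colon\fF\to\{\pm1\}$ be the character of $K$. Put $r=\omega(n)$. Let $\Z_2^r$ have basis $(e_p)_{p\mid n}$, let $\deg$ be the sum of the coordinates, and put
\[
\Lambda=\ker(\deg),\qquad \Lambda'=\Big\{\lambda\in\Z_2^r:\sum_{p\equiv3\ (4)}\lambda(p)=0\Big\}.
\]
Define $Z\colon\fF\to\Z_2^r\oplus T$ by the rule $Z(gh)=Z(g)+\chi_K(g)Z(h)$, with $Z(x_p)=e_p$ for $p\mid n$, $Z(x_l)=t_l$ for $l\mid c$, and $Z(x_v)=0$ otherwise. Then $\deg Z(g)=(1-\chi_K(g))/2$, and
\begin{equation}\label{fox}
Z(g)=\sum_{w}\sum_{q\mid nc}(-2)^{|w|}\,\m(w,q;g)\,Z(x_q),
\end{equation}
where $w$ runs over the words in the prime factors of $n$. Define a linear map $\rho\colon\Z_2^r\to\Lambda\oplus T$ by
\begin{equation}\label{rho}
\rho(e_p)=Z(y_p)-\tfrac12(1-\chi_K(y_p))\,e_p .
\end{equation}
This is the value of $Z$ at whichever of $y_p$ and $y_px_p$ lies in $\ker\chi_K$, that is, at a Frobenius element of the prime of $K$ above $p$.

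\begin{proposition}\label{prop:pres}
There is an isomorphism $(\Lambda\oplus T)/\rho(\Lambda')\to\Pg(K,c)$ which is the identity on $T$. Moreover $\rho(\lambda^0)=0$ for some $\lambda^0\in\Z_2^r$ with all coordinates odd.
\end{proposition}

\begin{proof}
Let $H/K$ be the class field of $C$. The commutator subgroup of $\Gal(H/\Q)$ is $\Pg(K,c)$. The map $z(g)=gx_\infty g^{-1}x_\infty^{-1}\in\Pg(K,c)$ obeys the same rule as $Z$, equals $1-\tau$ on $C$, and sends $x_l$ to $t_l$. So $z=\pi\circ Z$, where $\pi(e_p)=z(x_p)$ and $\pi$ is the identity on $T$. Thus $\pi$ maps $\Lambda\oplus T$ onto $\Pg(K,c)$. It kills the image of $\rho$, since ramified primes are fixed by $\tau$.

Let $Z^0,\rho^0$ be the $\Z_2^r$-components of $Z,\rho$, and extend $Z^0$ linearly to $\Z_2[[\fF]]$. Then $Z^0(\rr_v)=2\rho^0(e_v)$ for $v\mid n$, and $Z^0(\rr_v)=0$ otherwise. By Lemma~\ref{lem:koch}, the reduction of $Z^0$ modulo $\rho^0(\Z_2^r)$ descends to $\fG$. Its restriction to $\ker\chi_K$ is a homomorphism onto $\Lambda/\rho^0(\Z_2^r)$. This homomorphism is unramified and kills the Frobenius elements of the ramified primes of $K$. Hence $\#\Lambda/\rho^0(\Z_2^r)\le\#G$.

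Now apply $Z^0$ to Lemma~\ref{lem:rec}. The left side and the terms with $w_3\ne\emptyset$ give zero, and $\xi_{w_1}$ acts by an even scalar unless $w_1=\emptyset$. So $\rho^0(\lambda^0)=0$ for some $\lambda^0$ with odd coordinates. Then $\rho(\lambda^0)\in T\cap\ker\pi=0$. As $n\equiv3\pmod4$, we have $\Z_2^r=\Lambda'\oplus\Z_2\lambda^0$. It follows that $(\Lambda\oplus T)/\rho(\Lambda')$ has order at most $\#T\,\#G=\#\Pg(K,c)$, so $\pi$ induces an isomorphism.
\end{proof}

\subsection{Special divisors}
Following \cite{PS}, call $a\mid n$ \emph{special} if $a$ and $n/a$ are squares modulo each other, that is, if
\begin{equation}\label{special}
\sum_{q\mid n,\ q\ne p}(\one_{p\mid a}+\one_{q\mid a})[q/p]=0\qquad\text{for all }p\mid n .
\end{equation}
Let $S(n)$ be the $\F_2$-space of special divisors $a\equiv1\pmod4$, and put $\phi(a)=\sum_{l\mid c}[a/l]\,t_l\in T/2T$. By quadratic reciprocity $\m(n;y_p)\equiv[(n/p)/p]$ for $p\mid n$. Hence, modulo $2$, the coefficient of $e_p$ in $\rho(a)$ is the left side of \eqref{special}, and the $T$-component of $\rho(a)$ is $\phi(a)$. So $S(n)$ is the kernel of $\rho^0\colon\Lambda'/2\Lambda'\to\Lambda/2\Lambda$. The snake lemma identifies $S(n)$ with $G[2]$ and $\phi$ with $\delta_K$. Quadratic reciprocity also gives
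\begin{equation}\label{left}
\m(a;y_p)\equiv\one_{p\mid a}\big(\m(n;y_p)+\nu_p\big)\pmod 2\qquad(a\in S(n),\ p\mid n).
\end{equation}

\section{Main theorems on ray class sequences of large conductor}\label{s:main}

From now on we assume \eqref{range}, except in \S\ref{s:sharp}. In particular $2^{\omega(c)}=X^{o(1)}$. Put
\[
\cL=\log\log X,\qquad N=X\prod_{l\mid c}(1-1/l),\qquad N_R=2^{-\omega(c)}N=X^{1-o(1)}.
\]

\subsection{Character sums}
\begin{lemma}\label{lem:char}
For each fixed $\eps>0$ there is $\kappa_0\in(0,1)$ such that $\sum_{m\le x}\psi(m)\ll x^{1-\kappa_0}$ for all $x\ge X^\eps$, all odd $d\le X^{\kappa_0}$ and all non-principal real characters $\psi$ modulo $4cd$.
\end{lemma}

\begin{proof}
The theorem of Graham and Ringrose \cite[Theorem 5]{GR} implies the following. For each $B$ there is $\kappa>0$ such that $\sum_{m\le x}\psi(m)\ll_B x^{1-\kappa}$ whenever $\psi$ is non-principal modulo $4f$, where $f\le x^B$ is odd and square-free and has no prime factor above $x^\kappa$. This proves the lemma if $c\le X^A$ has all its prime factors at most $X^{o(1)}$.

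In general, let $\psi^*$ be the primitive character inducing $\psi$. From \eqref{qrh}, the Borel--Carath\'eodory theorem and the three circles theorem give, in the usual way,
\[
\log L(\sigma+it,\psi^*)\ll\big(\log(4cd(2+|t|))\big)^{10(1-\sigma)}\qquad\text{for }\sigma=1-1/(20A),
\]
and the same bound holds to the right of this line. The exponent is $1/(2A)$, and the missing Euler factors contribute at most $2^{\omega(4cd)}=X^{o(1)}$. So $L(s,\psi)\ll(X(2+|t|))^{o(1)}$ in this half-plane, and Perron's formula finishes the proof.
\end{proof}

For a real character $\psi$ put $D(\psi)=\sum_{p\le X,\ \psi(p)=-1}1/p$.

\begin{lemma}\label{lem:count}
\emph{(i)} Fix $\eps>0$. Let $X\le x\le2X$, and let $d\le X^{1-\eps}$ be square-free and coprime to $2c$. The number of square-free $n\le x$ with $n\equiv3\pmod4$, of type $R$ and divisible by $d$, is
\[
(1+O(X^{-\kappa}))\,2^{-\omega(c)}\frac{2x}{\pi^2}\prod_{l\mid c}\frac{l}{l+1}\prod_{p\mid d}\frac1{p+1}.
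\]
In particular $\#\cF(R;X)\asymp N_R$.

\emph{(ii)} We have $D(\psi)\to\infty$ uniformly for non-principal real $\psi$ modulo $4cd$ with $d\le\exp(\cL^4)$ odd.
\end{lemma}

\begin{proof}
For (i), write $n=dm$. Detect the type and the class modulo $4$ by the real characters modulo $4c$, and the condition that $dm$ be square-free by M\"obius inversion. The principal character gives the main term. The others save a power of $X$, by Lemma~\ref{lem:char} with $\eps/2$.

For (ii), fix $\eps>0$. Lemma~\ref{lem:char} and partial summation give
\[
\exp\Big(\sum_{p\le X}\frac{\psi(p)}p\Big)\asymp L\Big(1+\frac1{\log X},\psi\Big)\le\sum_{m\le X^\eps}\frac{|\psi(m)|}m+o(1)\ll\exp\Big(\sum_{p\le X^\eps}\frac{|\psi(p)|}p\Big),
\]
with absolute constants once $X$ is large. So $2D(\psi)\ge\log(1/\eps)-O(1)$, and $\eps$ is arbitrary.
\end{proof}

We shall use two further standard tools. By \cite[Lemma 15]{FK}, bounded coefficients supported on odd square-free integers satisfy
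\begin{equation}\label{jacobi}
\sum_{m\le M}\sum_{m'\le M'}\gamma_m\gamma'_{m'}\Big(\frac m{m'}\Big)\ll MM'\min(M,M')^{-1/3}.
\end{equation}
Bombieri's form of Bessel's inequality states that in any Hilbert space
\begin{equation}\label{bessel}
\sum_i|\langle f,f_i\rangle|^2\le\|f\|^2\max_i\sum_{i'}|\langle f_i,f_{i'}\rangle| .
\end{equation}

\subsection{Boxes}
Put $X_0=\exp(\cL^3)$. We partition the primes not dividing $2c$ into \emph{cells}. A prime $p\le X_0$ is called \emph{tiny}, and it forms a cell by itself, with endpoint $p$. We cut $(X_0,\infty)$ into intervals $(P,P+P/\log^2X]$. The primes of one interval in one class modulo $4$ form a cell $I$ with endpoint $P$. By the prime number theorem, $\#I\sim P/(2\log P\log^2X)$ for $P\le 2X$.

Consider the square-free $n\equiv3\pmod4$ coprime to $c$ for which the endpoints of the cells of the prime factors have product at most $X$. Those with the same multiset of cells form a \emph{box}. Let $n_0$ be the product of the tiny prime factors of $n$, and let $r_0=\omega(n_0)$.

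Fix an integer $t\ge3$ and a small $\eps>0$. A cell of primes $3\pmod4$ lying in $[\exp\sqrt{\log X},X^\eps]$ is called \emph{medium}, and so are its elements. We call $n$, or its box, \emph{good} if the following hold.
\begin{enumerate}
\item The prime factors of $n$ lie in distinct cells, and $r\le2\cL$.
\item We have $r_0\le\sqrt\cL$. For each $d\mid n_0$ with $d\neq1$, the mean of $(\frac pd)$ over any medium cell has absolute value at most $1/3$.
\item At least $\cL/5$ prime factors of $n$ are medium.
\item At least $t$ prime factors of $n$ are $3\pmod4$ and have endpoint in $[X^\eps,X^{1/(2t)}]$.
\end{enumerate}
The $t$ smallest primes in (4) are the \emph{anchors} of $n$. A good box is the Cartesian product of its cells. Let $\Omega$ be the set of good $n$, and let $\Omega_R$ consist of those of type $R$.

\begin{lemma}\label{lem:good}
Let $t$ and $\eps_0>0$ be given. If $\eps$ is small enough and $X$ is large, then $\Omega_R$ and $\cF(R;X)$ differ in at most $\eps_0N_R$ elements.
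\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:count}(i) throughout. A good $n$ is at most $(1+o(1))X$, so $o(N_R)$ elements of $\Omega_R$ exceed $X$. Now take $n$ at random in $\cF(R;X)$. For fixed $\eps'>0$, the probability that two prime factors share a cell below $X^{1/2-\eps'}$ is $\ll\sum_I(\#I/P)^2=o(1)$, the sum being over the cells that are not tiny. If they share a larger cell, then $n$ has a prime factor in $[X^{1/2-\eps'},X^{1/2}]$, which has probability $O(\eps')$. So the cells are distinct with probability $1-o(1)$.

The sums of $1/p$ over all primes up to $X$, over the tiny primes and over the medium primes are $\sim\cL$, $O(\log\cL)$ and $\sim\cL/4$. The inequalities of Markov and Chebyshev therefore give the three bounds on numbers of prime factors in (1)--(3) with probability $1-o(1)$. In the same way (4) fails with probability $O(1/\log(1/\eps))$ when $\eps$ is small in terms of $t$.

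Finally we use the prime number theorem in progressions and Page's theorem \cite[\S\S14, 20]{Da}. They give the second part of (2) unless $4n_0$ is divisible by a possible exceptional conductor below $\exp((\log X)^{1/4})$. This conductor tends to infinity with $X$, so the exception has probability $o(1)$.
\end{proof}

\subsection{Two propositions}
Let $n\in\Omega$ and $\ba=(a_1,\dots,a_j)\in S(n)^j$. The \emph{pattern} of a prime $p\mid n$ is $(\one_{p\mid a_s})_s\in\F_2^j$. The pattern of $\ba$ is the list $\alpha\in(\F_2^j)^t$ of the patterns of the anchors. Fix $k_0\ge1$, and call $\alpha$ \emph{generic} if it contains every vector of $\F_2^j$ at least $k_02^{(k_0+1)j}+3$ times. For $\mathbf v\in(T/2T)^j$ put
\[
\Omega_R(\alpha,\mathbf v)=\{(n,\ba):\ n\in\Omega_R,\ \ba\text{ is a basis of }S(n)\text{ with pattern }\alpha,\ (\phi(a_s))_s=\mathbf v\}.
\]

\begin{proposition}\label{prop:one}
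Fix $j\ge0$ and a generic $\alpha$. Uniformly in $R$ and $\mathbf v$,
\[
\#(T/2T)^j\cdot\#\Omega_R(\alpha,\mathbf v)=2^{-tj}\frac{\eta_\infty}{\eta_j}\,\#\Omega_R+o(N_R).
\]
\end{proposition}

Put $\mathcal H_j=\Hom(\Z_2^j,\Z_2^j\oplus T)$. If the first component of $\Theta\in\mathcal H_j$ is injective, then the cokernel of $\Theta$ is an extension of a finite $2$-group by $T$. It defines $\sigma(\Theta)\in\mathcal S(R)$. The group $\Gamma=\Aut(R)\times\{\pm1\}^j$ acts on $\mathcal H_j$ by changing the signs of the $t_l$ and of the basis vectors of the source. It preserves $\sigma(\Theta)$ and $\Theta\bmod2$.

\begin{proposition}\label{prop:two}
Assume that $c\le X^A$ or that \emph{(Z)} holds. Fix $j\ge1$ and a generic $\alpha$. To each $(n,\ba)\in\Omega_R(\alpha,\mathbf v)$ one can attach $\Theta(n,\ba)\in\mathcal H_j$, congruent to $(0,\mathbf v)$ modulo $2$ and with $\sigma(\Theta(n,\ba))=\sigma(\Q(\sqrt{-n}))$, so that
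\[
\sum_{(n,\ba)\in\Omega_R(\alpha,\mathbf v)}\frac1{\#\Gamma}\sum_{\iota\in\Gamma}\Psi(\iota\,\Theta(n,\ba))\ll X^{1-\kappa}
\]
uniformly for all characters $\Psi$ of $\mathcal H_j$ of order $2^{k+1}$ with $1\le k\le k_0$.
\end{proposition}

\begin{proof}[Deduction of Theorems \ref{thm:delta} and \ref{thm:main}]
Let $\eps_0>0$. Choose $j_0$ and $k_0$ such that the groups of rank at most $j_0$ killed by $2^{k_0}$ have Cohen--Lenstra measure above $1-\eps_0$. Choose $t$ so large that for each $j\le j_0$ the proportion $\pi_j$ of generic patterns exceeds $1-\eps_0$. Then choose $\eps$ by Lemma~\ref{lem:good}. Call $n\in\Omega$ generic if a basis of $S(n)$ has a generic pattern; this does not depend on the basis.

Sum Proposition~\ref{prop:one} over the generic $\alpha$ and divide by $\#\mathrm{GL}_j(\F_2)=2^{j^2}\eta_j$. We find that the number of generic $n\in\Omega_R$ with invariants $(j,Y)$ is $\pi_j\#\Omega_R$ times the proportion predicted in Theorem~\ref{thm:delta}. The errors have total size $o(N_R)$. For $j\le j_0$ this accounts for all but $O(\eps_0)$ of the family and of the predicted mass, which proves Theorem~\ref{thm:delta}.

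The group $\mathcal H_j/2^{k_0+1}\mathcal H_j$ has order $X^{o(1)}$. So Fourier inversion and Proposition~\ref{prop:two} show that $\iota\Theta(n,\ba)\bmod2^{k_0+1}$ is uniformly distributed over the lifts of its reduction modulo $2$, with total error $o(N_R)$. By Proposition~\ref{prop:one} it is then distributed, with the same error, like a Haar-random $\Theta=(\Theta_1,\Theta_2)\in\mathcal H_j$ subject to $\Theta_1\equiv0\pmod2$.

For such a random $\Theta$, the cokernel of $\Theta_1$ is a given group $G$ of rank $j$ with probability proportional to $1/\#\Aut(G)$, by \cite{FW}. Given $\Theta_1$, the extension class is uniform, because $\Hom(\Z_2^j,T)\to\Ext_\Z(G,T)$ is a surjective homomorphism. Finally, suppose that $2^{k_0}G=0$ and $\Theta'\equiv\Theta\pmod{2^{k_0+1}}$. Then $\Theta_1'=(1+2f)\Theta_1$ and $\Theta_2'=\Theta_2+f'\Theta_1$ for some homomorphisms $f,f'$, and so $\sigma(\Theta')=\sigma(\Theta)$. Theorem~\ref{thm:main} now follows in the same way as Theorem~\ref{thm:delta}.
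\end{proof}

\section{Twisted moments of special divisors}\label{s:mom}

Let $\mathcal X$ be the group of real characters modulo $c$. For $\bchi=(\chi_1,\dots,\chi_j)\in\mathcal X^j$ put $\bchi(\ba)=\prod_s\chi_s(a_s)$.

\begin{proposition}\label{prop:mom}
Fix $j\ge0$ and any $\alpha\in(\F_2^j)^t$. Uniformly in $\chi_0\in\mathcal X$ and $\bchi\in\mathcal X^j$,
\[
\sum_{n\in\Omega}\chi_0(n)\Big(\sum_{\ba}\bchi(\ba)-2^{-tj}\one_{\bchi=1}\Big)=o(N),
\]
where $\ba$ runs over the linearly independent $j$-tuples in $S(n)$ with pattern $\alpha$.
\end{proposition}

We may assume that $j\ge1$. Fix a good box and let $\E$ denote the mean over it. Label the prime factors $p_1,\dots,p_r$ by their cells, so that $\nu_i=\nu_{p_i}$ is constant. A quantity is \emph{negligible} if it is $O(e^{-\kappa\cL})$. It stays negligible when multiplied by $2^{O(r_0)}$. Let $\mathcal E$ be the event that $(\frac pd)$ is constant on the medium prime factors $p$ for some $d\mid n_0$ with $d\ne1$. Its probability is at most $2^{r_0+1}(2/3)^{\cL/5}$, which is negligible.

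\subsection{Linked indices}
Encode a $j$-tuple of divisors by the list $\mathbf u=(u_i)\in(\F_2^j)^r$ of the patterns of all the $p_i$. The divisors are all $1\pmod4$ exactly when $\sum_i\nu_iu_i=0$. By \eqref{special}, the indicator that they are all special is
\[
2^{-rj}\sum_{\mathbf h\in(\F_2^j)^r}(-1)^{B(\mathbf h,\mathbf u)},\qquad B(\mathbf h,\mathbf u)=\sum_{i\ne i'}h_i\cdot(u_i+u_{i'})\,[p_{i'}/p_i].
\]
Call $(\mathbf u,\mathbf h)$ \emph{linked} if $(h_i+h_{i'})\cdot(u_i+u_{i'})=1$ for two indices that are not tiny. In that case $(-1)^B$ is the product of $(\frac{p_i}{p_{i'}})$, a function not involving $p_i$, and a function not involving $p_{i'}$. By \eqref{jacobi}, the mean of $(-1)^B\chi_0(n)\bchi(\ba)$ is then $O(X_0^{-1/4})$. There are only $e^{O(\cL)}$ pairs, so all linked pairs may be discarded.

For an unlinked pair, the points $(u_i,h_i)$ with $i$ not tiny lie in a coset of a totally singular subspace for the quadratic form $u\cdot h$. There are $O(1)$ such cosets, and each has at most $2^j$ elements. Thus there are $O(2^{j(r+r_0)})$ unlinked pairs. It follows that for every fixed $j$
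\begin{equation}\label{crude}
\E\,\#S(n)^j\ll2^{jr_0}.
\end{equation}

\subsection{Degenerate tuples}
Call $\mathbf u$ \emph{degenerate} if the $u_i$ with $i$ not tiny miss some vector of $\F_2^j$. We claim that the mean number of degenerate, linearly independent tuples in $S(n)^j$ is negligible.

Suppose first that these $u_i$ span $\F_2^j$ affinely. For an unlinked pair, the coset above then projects bijectively to the $u$-coordinate. So there are $O(4^{jr_0}(2^j-1)^r)$ such pairs, and their contribution is negligible. If they do not span affinely, some $a\in S(n)\setminus\{1\}$ is divisible by all or by none of the primes that are not tiny. Then $a$ or $n/a$ is a special divisor $d\ne1$ dividing $n_0$, and $\mathcal E$ holds. This case is negligible by Cauchy's inequality and \eqref{crude} with $2j$ in place of $j$.

\subsection{The remaining terms}
Let $\mathbf u$ be non-degenerate; its divisors are then linearly independent. The pair $(\mathbf u,\mathbf h)$ is unlinked exactly when
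\[
h_i=h+Mu_i+f_i\qquad(1\le i\le r),
\]
where $h\in\F_2^j$, the matrix $M$ is alternating, and $\mathbf f=(f_i)$ is supported on the tiny indices. These data are unique. If $\sum_i\nu_iu_i=0$, quadratic reciprocity gives
\[
B(\mathbf h,\mathbf u)-B(\mathbf f,\mathbf u)=\sum_{i<i'}\nu_i\nu_{i'}\big(h\cdot(u_i+u_{i'})+u_{i'}\cdot Mu_i\big)=\sum_{s<s'}M_{ss'}\sum_i\nu_iu_{is}u_{is'} .
\]
Sum over $h$ and $M$, and detect the condition $\sum_i\nu_iu_i=0$ by characters. The result is a sum over all quadratic forms $Q$ on $\F_2^j$. At this point the degenerate $\mathbf u$ can be put back at negligible cost, since they form a proportion at most $2^j(1-2^{-j})^{r-r_0}$ of all $\mathbf u$. Hence $\E\,\chi_0(n)\sum_\ba\bchi(\ba)$ differs negligibly from $\E\,\chi_0(n)V(n)$, where
\[
V(n)=\sum_{\mathbf f}\sum_Q2^{-rj}\sum_{\mathbf u\text{ with pattern }\alpha}\ \prod_{i=1}^r(-1)^{\nu_iQ(u_i)+g_i\cdot u_i}.
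\]
Here the $g_i\in\F_2^j$ are defined by $(-1)^{\sum_i g_i\cdot u_i}=(-1)^{B(\mathbf f,\mathbf u)}\bchi(\ba)$ for all $\mathbf u$. Put $d_s=\prod_ip_i^{f_{is}}$, a divisor of $n_0$. Then $(-1)^{g_{is}}=\chi_s(p_i)(\frac{p_i}{d_s})$ for $p_i\nmid d_s$.

The mean over $\mathbf u$ factors over $i$. If $Q$ is not a linear function, each medium prime contributes a factor of size at most $1/2$, so we may drop these $Q$. Let $Q(u)=\gamma\cdot u$. The term $(\mathbf f,Q)$ has size at most $1$. It vanishes unless, for every $s$, the character
\[
\psi_s=\chi_s\,\chi_4^{\gamma_s}\Big(\frac\cdot{d_s}\Big)
\]
equals $1$ at all primes dividing $n/d_s$ other than the anchors. Outside $\mathcal E$ this holds for at most one $(\mathbf f,Q)$, and the contribution of $\mathcal E$ is negligible. If $\bchi=1$, the surviving term is $\mathbf f=0$, $Q=0$, and it equals $2^{-tj}$. This proves Proposition~\ref{prop:mom} for $\bchi=1$.

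Suppose that $\chi_s\ne1$, and sum over the boxes. It remains to count the $n\le2X$ coprime to $c$ for which there are $\gamma\in\{0,1\}$ and a square-free $d\mid n$ with $d\le\exp(\cL^4)$ such that $\psi=\chi_s\chi_4^\gamma(\frac\cdot d)$ is not $-1$ at any prime factor $p\le X^\eps$ of $n$. By the upper bound sieve their number is
\[
\ll N\sum_{\gamma,d}e^{-D(\psi)}/d .
\]
Let $\psi,\psi'$ come from distinct pairs $(\gamma,d)$. Away from $c$, the product $\psi\psi'$ agrees with a non-principal character of modulus at most $4\exp(2\cL^4)$, whose $L$-function is $O(\cL^4)$ at $1+1/\log X$. Also $\sum_{l\mid c}1/l\ll\log\cL$. Therefore
\[
D(\psi)+D(\psi')\ge D(\psi\psi')\ge\cL/2-O(\log\cL).
\]
So all pairs but one have $D(\psi)\ge\cL/5$, and together they contribute $O(N\cL^4e^{-\cL/5})$. The remaining pair contributes $o(N)$ by Lemma~\ref{lem:count}(ii). This completes the proof of Proposition~\ref{prop:mom}. \qed

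\section{From the twisted moments to the distribution}\label{s:dist}

We now prove Proposition~\ref{prop:one}. Put
\[
\Delta(\chi_0,\bchi)=\frac1N\sum_{n\in\Omega}\chi_0(n)\Big(\sum_{\ba}\bchi(\ba)-2^{-tj}\frac{\eta_\infty}{\eta_j}\one_{\bchi=1}\Big),
\]
where $\ba$ now runs over the \emph{bases} of $S(n)$ with pattern $\alpha$. The indicator of the type $R$ is $2^{-\omega(c)}\sum_{\chi_0}\pm\chi_0(n)$, and distinct characters of $T/2T$ pull back under $\phi$ to distinct elements of $\mathcal X$. So it is enough to prove that
\begin{equation}\label{l1}
\sum_{\chi_0,\bchi}|\Delta(\chi_0,\bchi)|=o(1).
\end{equation}

\begin{lemma}\label{lem:sup}
We have $\max|\Delta(\chi_0,\bchi)|=o(1)$.
\end{lemma}

\begin{proof}
The Gaussian binomial coefficients satisfy
\[
\Big|\one_{m=0}-\sum_{i<h}(-1)^i2^{\binom i2}\binom mi_{\!2}\Big|\le2^{\binom h2}\binom mh_{\!2}\qquad(h\ge1),
\]
since for $m\ge1$ the sum equals $\pm2^{\binom h2}\binom{m-1}{h-1}_2$. If $\dim S(n)=j+m$, an independent $j$-tuple extends to an independent $(j+i)$-tuple in $2^{ij}\#\mathrm{GL}_i(\F_2)\binom mi_2$ ways. Apply Proposition~\ref{prop:mom} to $(j+i)$-tuples for $i\le h$, with the last $i$ characters trivial, and sum over the $2^{ti}$ extensions of $\alpha$. Then let $h\to\infty$. The lemma follows from Euler's absolutely convergent identity
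\[
\sum_{i\ge0}\frac{(-1)^i2^{\binom i2}}{2^{ij}\,\#\mathrm{GL}_i(\F_2)}=\prod_{i>j}(1-2^{-i})=\frac{\eta_\infty}{\eta_j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:major}
There is $b\colon\mathcal X\to[0,\infty)$ with $\sum_\chi b(\chi)^2\ll1$ such that
\[
\Delta(\chi_0,\bchi)\ll\prod_{i=1}^tb(\chi^{(i)})+X^{-\kappa},\qquad\text{where }\chi^{(i)}=\chi_0\prod_s\chi_s^{\alpha_{is}} .
\]
\end{lemma}

\begin{proof}
Take $\kappa_0$ from Lemma~\ref{lem:char} applied with $\eps/2$, and put $z=X^{\eps\kappa_0/10}$. For a cell $I$ with endpoint $P\in[X^\eps,X^{1/(2t)}]$ define $b_I\ge0$ by
\[
b_I(\chi)^2=\sum_{d\le z}\Big|\frac1{\#I}\sum_{p\in I}\chi(p)\Big(\frac pd\Big)\Big|^2,
\]
where $d$ is square-free and coprime to $2c$. Let $\varpi(m)=(\sum_{e\mid m,\,e\le z}\lambda_e)^2$ be Selberg's sieve weight on the interval containing $I$. It equals $1$ on $I$, and its total mass is $O(\#I)$. The characters $\chi(\frac\cdot d)$ are distinct, and there are at most $zX^{o(1)}$ of them. By Lemma~\ref{lem:char}, any two have inner product $O(z^2P^{1-\kappa_0})$ with respect to $\varpi$. So \eqref{bessel} gives $\sum_\chi b_I(\chi)^2\ll1$. Put $b=\sum_I(\#I/P)\,b_I$. Since $\sum_I\#I/P\ll1$, we have $\sum_\chi b(\chi)^2\ll1$.

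Now fix the cells $I_1,\dots,I_t$ of the anchors, with endpoints $P_i$; there are $X^{o(1)}$ choices. Write $n=mp_1\cdots p_t$. The $p_i$ run freely over the $I_i$, and $m$ runs over $O(N/P_1\cdots P_t)$ integers up to $2X/P_1\cdots P_t$. The summand in $\Delta$ is $\prod_i\chi^{(i)}(p_i)$ times a bounded function of $m$, the symbols $(\frac{p_i}q)$ with $q\mid m$, and the symbols $(\frac{p_i}{p_{i'}})$ with $i<i'$. For each $m$ expand this function in characters of the vector of symbols. We obtain $X^{o(1)}$ terms, whose coefficients have bounded $\ell^2$-norm. Each term is $\prod_i(\frac{p_i}{d_i})$ with $d_i\mid m$, possibly multiplied by some of the $(\frac{p_i}{p_{i'}})$.

The terms containing some $(\frac{p_i}{p_{i'}})$ contribute $O(X^{1-\kappa})$ to $N\Delta$, by \eqref{jacobi}. The other terms with $d_i>z$ contribute
\[
\ll\frac{X^{1+o(1)}}{P_i}\sum_{z<d\le2X}\frac1d\Big|\sum_{p\in I_i}\chi^{(i)}(p)\Big(\frac pd\Big)\Big|\ll X^{1-\kappa},
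\]
where $d$ is odd and square-free, again by \eqref{jacobi}. By Cauchy's inequality the remaining terms contribute $O(\prod_i\#I_i\,b_{I_i}(\chi^{(i)}))$ for each $m$. Summing over $m$ and over the cells gives the lemma.
\end{proof}

A generic $\alpha$ contains the zero vector and each standard basis vector at least three times. As $b\ll1$, Lemma~\ref{lem:major} gives
\[
|\Delta(\chi_0,\bchi)|^{2/3}\ll b(\chi_0)^2\prod_{s=1}^jb(\chi_0\chi_s)^2+X^{-\kappa}.
\]
Hence $\sum|\Delta|^{2/3}\ll1$, and $\sum|\Delta|\ll\max|\Delta|^{1/3}$. By Lemma~\ref{lem:sup} this proves \eqref{l1}, and with it Proposition~\ref{prop:one}. \qed

\section{Beyond $4$-ranks}\label{s:high}

This section proves Proposition~\ref{prop:two}.

\subsection{A large sieve inequality}
For a character $\theta$ of $\fG$ unramified at $p$, we write $\theta(p)=\theta(y_p)$.

\begin{lemma}\label{lem:sieve}
Assume that $c\le X^A$ or that \emph{(Z)} holds. Fix $B\ge1$, and let $X^\eps\le P,P'\le X$. Let $(\theta_i)$ be a family of at most $P'$ pairwise orthogonal real-valued characters of $\fG$ of degree at most $B$. Suppose that $\theta_i$ factors through a quotient of order at most $B$ which is unramified at the primes not dividing $cm_i$, where $m_i\le X^B$. Let $J$ be a set of primes in $(P,2P]$ dividing no $cm_i$. Then
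\[
\sum_i\Big|\sum_{p\in J}\theta_i(p)\Big|\ll PP'X^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Under (Z), the explicit formula of Lagarias and Odlyzko \cite{LO} gives $\sum_{p\le2P}\theta_i(p)\theta_{i'}(p)\ll P^{\sigma_0}X^{o(1)}$ for $i\ne i'$, with ramified primes omitted. Here we use that the logarithms of the discriminants involved are $O((\log X)^A)$. The claim follows from \eqref{bessel} and Cauchy's inequality.

Suppose that $c\le X^A$. We lengthen the sum by H\"older's inequality, as in \cite[\S21]{FI}. Extend $\theta_i$ to a completely multiplicative function, redefined to be $0$ at the primes dividing $cm_i$ and at the primes up to $4B^4$. Let $i\ne i'$. The character $\theta_i\theta_{i'}$ has no trivial constituent, and $2$-groups are monomial. So its Artin $L$-function is a product of entire Hecke $L$-functions. It has bounded degree and conductor $X^{O(1)}$. The series $\sum_m\theta_i(m)\theta_{i'}(m)m^{-s}$ is this $L$-function times an Euler product which is holomorphic and $O(X^{o(1)})$ for $\Re s\ge3/4$. The convexity bound now gives
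\[
\sum_m\theta_i(m)\theta_{i'}(m)e^{-m/Y}\ll Y^{3/4}X^{B'}
\]
for all $Y\ge2$, with $B'$ depending only on $A$ and $B$. For $i=i'$ the sum is $O(Y(\log Y)^{B^2})$. Take $Y=(2P)^h$, with $h$ fixed and so large that $Y^{1/4}\ge X^{B'+1}$. We have $(\sum_{p\in J}\theta_i(p))^h=\sum_{m\le Y}\gamma_m\theta_i(m)$, where $0\le\gamma_m\le h!$ does not depend on $i$. By \eqref{bessel},
\[
\sum_i\Big|\sum_{p\in J}\theta_i(p)\Big|^{2h}\ll P^{2h}X^{o(1)} .
\]
H\"older's inequality bounds the sum in the lemma by $P(P')^{1-1/(2h)}X^{o(1)}$.
\end{proof}

\subsection{The matrix $\Theta$}
Divide $\Omega_R(\alpha,\mathbf v)$ into \emph{classes} by prescribing the following data: the product $m$ of the prime factors of $n$ that are not anchors; the cells $I_1,\dots,I_t$ of the anchors; the Legendre symbols between each anchor and each other prime factor of $nc$; and the patterns of all prime factors of $n$. Given $m$ and the cells, there are $X^{o(1)}$ classes. So it suffices to bound the sum over one class by $O(P_1\cdots P_tX^{-\kappa})$.

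Fix a non-empty class. We index coordinates by cells, so that $\Lambda$, $\Lambda'$ and $\rho\bmod2$ are the same throughout the class. Choose $\lambda_s\in\Lambda'$ with entries $\pm1$ at the primes dividing $a_s$ and $0$ elsewhere. Choose an anchor $q_0$ of pattern $0$, and anchors $q_1,\dots,q_j$ whose patterns are the standard basis vectors. Then
\[
\Lambda'=\Lambda_1'\oplus\Lambda_2',\qquad\Lambda_1'=\{\lambda\in\Lambda':\lambda(q_0)=\dots=\lambda(q_j)\},\qquad\Lambda_2'=\bigoplus_s\Z_2\lambda_s .
\]
Let $M_1=\rho(\Lambda_1')$, computed for one chosen member of the class. The map $\rho^0$ is injective on $\Lambda_1'/2\Lambda_1'$. So we can write $\Lambda\oplus T=M_1\oplus M_2$, where $M_2=\Z_2^j\oplus T$ for some copy of $\Z_2^j$ in $\Lambda$. For every member of the class, $\rho\colon\Lambda_1'\oplus\Lambda_2'\to M_1\oplus M_2$ has a block form
\[
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},\qquad \mathsf A\text{ invertible},\qquad\mathsf B\equiv0,\quad\mathsf C\equiv0,\quad\mathsf D\equiv(0,\mathbf v)\pmod2 .
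\]
We define $\Theta=\mathsf D-\mathsf C\mathsf A^{-1}\mathsf B$. By Proposition~\ref{prop:pres} we have $\sigma(\Theta)=\sigma(K)$.

Let $\Psi$ have order $2^{k+1}$. Then
\[
\Psi(\Theta)=\exp\Big(\frac{2\pi i}{2^{k+1}}\sum_s\beta_s(\Theta\lambda_s)\Big)
\]
for homomorphisms $\beta_s\colon M_2\to\Z/2^{k+1}\Z$, of which at least one, say $\beta_{s_0}$, is surjective. Extend the $\beta_s$ by zero on $M_1$, and then arbitrarily to $\Z_2^r\oplus T$. As $\alpha$ is generic, there are $k$ anchors $p\ne q_0$ of pattern $0$ with the same vector $(\beta_s(e_p))_s$. Relabel them $p_1,\dots,p_k$ and call them the \emph{variables}. After subtracting a multiple of $\deg$ from each $\beta_s$ we have
\begin{equation}\label{normal}
\lambda_s(p_i)=0,\qquad\beta_s(e_{p_i})=0\qquad(s\le j,\ i\le k).
\end{equation}
Let $b_s$ be the product of the primes $q\mid nc$ for which $\beta_s(Z(x_q))$ is odd. Then $b_{s_0}\ne1$, and no variable divides any $a_s$ or $b_s$.

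From now on Magnus coefficients are taken modulo $2$, except when we use \eqref{fox}. The functional $\beta_s\rho\bmod2$ kills $\Lambda_1'$ and $\lambda^0$. It is therefore a combination of the forms $\lambda(q_{s'})-\lambda(q_0)$. By \eqref{fox} and \eqref{rho} this means that, for $p\mid n$,
\begin{equation}\label{right}
\m(b_s;y_p)+\one_{p\mid b_s}\m(n;y_p)=\begin{cases}0&\text{if }p\notin\{q_0,\dots,q_j\},\\ \beta_s(\phi(a_{s'}))\bmod 2&\text{if }p=q_{s'},\ s'\ge1.\end{cases}
\end{equation}
Together with \eqref{left} this gives
\begin{equation}\label{orth}
\m(a_s;y_{p_i})=\m(b_s;y_{p_i})=0\qquad(s\le j,\ i\le k).
\end{equation}

Moreover $b_{s_0}\notin S(n)$. Otherwise, as $\alpha$ is generic, $b_{s_0}$ would be divisible by an anchor $p\notin\{q_0,\dots,q_j\}$. Since $\nu_p=1$, equations \eqref{left} and \eqref{right} would contradict each other. Put $q=q_{s_0}$. The vector $b_{s_0}+\sum_s\one_{q\mid b_s}a_s$ over $\F_2$ is thus non-zero, so there is a prime $q'\mid nc$ with
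\begin{equation}\label{asym}
\sum_s\big(\one_{q\mid a_s}\one_{q'\mid b_s}+\one_{q'\mid a_s}\one_{q\mid b_s}\big)=1\quad\text{in }\F_2 .
\end{equation}
Neither $q$ nor $q'$ is a variable.

We abbreviate $\m(w;d)=\sum_{v\mid d}\m(w;y_v)$ for square-free $d$. The function that will govern $\Psi(\Theta)$ is
\[
\Phi(g)=\sum_s\sum_u\m(a_s,u,b_s;g)\qquad(g\in\fF),
\]
where $u$ runs over the orderings of $p_2,\dots,p_k$.

\subsection{Isolating the governing term}
In this subsection and the next let $k\ge2$. Since $\Psi\circ\iota$ has the same order as $\Psi$, we may ignore $\Gamma$. Freeze all anchors except the variables. Let $J_i\subseteq I_i$ consist of the primes having the prescribed symbols with the frozen prime factors of $nc$. Then \eqref{orth} holds on $J_i$. We call the $a_s$ and $b_s$ the \emph{fixed letters}. Let $\cW$ be the finite set of non-empty words made of distinct letters among $p_2,\dots,p_k$ and at most one fixed letter.

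A function on $J_1\times\dots\times J_k$ is \emph{of lower order} if it is a function of some $(f_1,\dots,f_k)$, where $f_i$ does not depend on $p_i$ and takes $X^{o(1)}$ values. For example, any function of $O(r^2+\omega(c))$ residues modulo $2^{k+1}$, each of which omits some variable, is of lower order. A function is \emph{subordinate} if it is determined by a function of lower order and the values $\m(w;y_{p_1})$ with $w\in\cW$.

\begin{lemma}\label{lem:rotate}
The following functions are subordinate:
\begin{enumerate}
\item[(i)] $\m(w;y_{p_i})$, where $w$ consists of the variables other than $p_i$, each once, and at most one fixed letter;
\item[(ii)] $\m(w;a_s)$, where $w$ is an ordering of the variables;
\item[(iii)] $\Phi(y_{p_1})+\sum_s\sum_w\m(w,b_s;a_s)$, where $w$ runs over the orderings of the variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf w=(d,u,p_1)$ be a word in the variables and fixed letters. Suppose that each variable occurs once, that no two fixed letters are adjacent, and that $d$ is a variable or one of the $a_s$. Lemma~\ref{lem:rec} gives
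\begin{equation}\label{coef}
\m(\mathbf w;x_\infty^2)=\sum_v\ \sum_{\mathbf w=w_1w_2w_3}C_v(w_1,w_3)\,\m(w_2;\rr_v).
\end{equation}
The left side is the sum of $\m(w';x_\infty)\m(w'';x_\infty)$ over the splittings $\mathbf w=w'w''$ into non-empty words. We have $\m(a_s;x_\infty)=0$, because $a_s\equiv1\pmod4$. In all other splittings both words contain a variable. So the left side is of lower order.

On the right, \eqref{relator} shows that a non-zero term has $|w_2|\ge2$, with $v$ dividing the first or last letter of $w_2$. In particular $w_2$ contains a variable, and there are $O(r+\omega(c))$ terms. If $v$ is the only variable in $w_2$, then $w_2$ consists of $v$ and one fixed letter, and the term vanishes by \eqref{orth}. Otherwise $C_v(w_1,w_3)$ omits a variable. So the terms in which $w_2$ omits a variable have a sum of lower order. What remains is $w_2=\mathbf w$ and, if $d=a_s$, also $w_2=(u,p_1)$. Up to functions of lower order we obtain
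\begin{equation}\label{rot}
\m(u,p_1;d)+\m(d,u;y_{p_1})=\begin{cases}0&\text{if $d$ is a variable},\\ \sum_vC_v(a_s,\emptyset)\,\m(u,p_1;\rr_v)&\text{if }d=a_s .\end{cases}
\end{equation}

Part (i) holds by definition if $i=1$. If $i\ne1$ and $w$ ends in $p_1$, it follows from \eqref{rot} with $d=p_i$. If $w=(u,p_1,u')$ with $u'$ non-empty, apply \eqref{shuffle} to $(u,p_1)$ and $u'$. Each factor on the left either omits a variable or is of the kind just treated. On the right, all shuffles other than $w$ have fewer letters after $p_1$. So (i) follows by induction.

In the second case of \eqref{rot}, suppose that $u$ contains at most one fixed letter. The prime $v$ is $p_1$ or the first letter of $u$, which is a variable. So $C_v(a_s,\emptyset)$ depends on one variable only, and $\m(u,p_1;\rr_v)$ is covered by (i). Hence the right side of \eqref{rot} is subordinate. This proves (ii) when $w$ ends in $p_1$, since then $(a_s,u)\in\cW$. The same induction as before, applied to $y_v$ for each $v\mid a_s$, gives (ii) in general.

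For (iii), let $u$ run over the orderings of $p_2,\dots,p_k$. By \eqref{shuffle},
\[
\sum_w\m(w,b_s;a_s)=\sum_u\m(u,b_s,p_1;a_s)+\sum_{v\mid a_s}\m(p_1;y_v)\sum_u\m(u,b_s;y_v).
\]
The last sum is of lower order. Now apply \eqref{rot} to the words $(a_s,u,b_s,p_1)$.
\end{proof}

\begin{lemma}\label{lem:phase}
The function on $J_1\times\dots\times J_k$ which equals $\Psi(\Theta)$ on the class and $0$ elsewhere is the product of $(-1)^{\Phi(y_{p_1})}$ and a subordinate function.
\end{lemma}

\begin{proof}
Membership of the class is determined by the symbols $\m(p_{i'};y_{p_i})$. These are of lower order if $k\ge3$, and they are covered by Lemma~\ref{lem:rotate}(i) if $k=2$. On the class,
\[
\sum_s\beta_s(\Theta\lambda_s)=\sum_s\beta_s\rho(\lambda_s)-\sum_s(\beta_s\mathsf C)\,\mathsf A^{-1}(\mathsf B\lambda_s).
\]
As $\mathsf B$ and $\mathsf C$ are even, this is determined by
\[
\mathsf A\bmod2^{k-1},\qquad\beta_s\mathsf C\bmod2^k,\qquad\mathsf B\lambda_s\bmod2^k,\qquad\beta_s\rho(\lambda_s)\bmod2^{k+1}.
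\]
By \eqref{fox} and \eqref{rho}, each of these $O(r^2)$ entries is a constant plus a linear combination, with constant coefficients, of terms $(-2)^{|w|}\m(w,v;y_p)$. In each entry, group the terms that omit a variable according to the first variable omitted. The resulting sums together form a function of lower order.

Consider a term that involves all $k$ variables. By \eqref{normal}, the prime $v$ is not a variable in the second and fourth kinds of entry, and $p$ is not a variable in the third and fourth. So in the four cases $|w|$ is at least $k-2$, $k-1$, $k-1$ and $k$. In view of the moduli, the term matters only if equality holds. Then each variable occurs exactly once, and only the parities of $\m(w,v;y_p)$ and of its coefficient matter.

In the first two cases these terms therefore combine into functions of the form in Lemma~\ref{lem:rotate}(i), with last letter $b_s$ in the second case. In the third case they combine into functions of the form (ii). In the fourth case they add up to $2^k\sum_w\m(w,b_s;a_s)$, and we apply (iii).
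\end{proof}

\subsection{Cancellation for $k\ge2$}
Split the sum of $\Psi(\Theta)$ according to the values of the functions of lower order, and expand its dependence on the $\m(w;y_{p_1})$ in characters. We must then save a power of $X$ in each of $X^{o(1)}$ means
\[
\Sigma_1=\E\ \one_{J_1}(p_1)\,f_1\cdots f_k\,(-1)^{\Phi(y_{p_1})+\Phi'(y_{p_1})}
\]
over $I_1\times\dots\times I_k$. Here $f_i$ is an indicator function not depending on $p_i$, and $\Phi'$ is a sum of functions $\m(w;\cdot)$ with $w\in\cW$. We include in $f_1$ the conditions $p_i\in J_i$ for $i\ge2$. After splitting into $X^{o(1)}$ further parts, we may also assume that
\begin{equation}\label{colour}
\m(w;y_v)\text{ is constant on the support of }f_1
\end{equation}
for every $w\in\cW$ and every $v$ which is a frozen prime factor of $nc$ or one of $p_2,\dots,p_k$.

We double $p_2,\dots,p_k$ in turn. Write $w^*$ for the word obtained from $w$ by replacing each variable $p_i$ already doubled by the letter $p_ip_i'$, read as $1$ if $p_i=p_i'$. Let $\mathcal N_i$ be the condition that $p_1\in J_1$ and that $\m(w^*;y_{p_1})=0$ for all $w\in\cW$ whose variables are among $p_2,\dots,p_i$. By \eqref{orth}, $\mathcal N_1$ just says that $p_1\in J_1$. Put
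\[
\Sigma_i=\E\ \one_{\mathcal N_i}\prod f_1f_{i+1}\cdots f_k\,(-1)^{\Phi(y_{p_1})+\Phi'(y_{p_1})},
\]
where the product is over the $2^{i-1}$ vertices of $\{p_2,p_2'\}\times\dots\times\{p_i,p_i'\}$.

Neither $\mathcal N_i$ nor $f_{i+1}$ depends on $p_{i+1}$. Take the mean over $p_{i+1}$ innermost and bound the factors $f_{i+1}$ by $1$. Split the inner mean into $O(1)$ parts according to the values $\m(w^*;y_{p_1})$ for the $w\in\cW$ whose variable of largest index is $p_{i+1}$. Two primes $p_{i+1},p_{i+1}'$ lie in the same part exactly when the new conditions of $\mathcal N_{i+1}$ hold. So Cauchy's inequality gives $|\Sigma_i|^2\ll\Sigma_{i+1}$.

At the last step the sum of $\Phi'$ over the vertices vanishes on $\mathcal N_k$, and the sum of $\Phi$ is $\Phi^*=\sum_{s,u}\m(a_s,u^*,b_s;\cdot)$. Hence
\begin{equation}\label{cube}
|\Sigma_1|^{2^{k-1}}\ll X^{-\kappa}+\E_{p_2,p_2',\dots,p_k,p_k'}\ \one_{\text{admissible}}\ \frac1{\#I_1}\Big|\sum_{p_1\in J_1}\one_{\fN}(y_{p_1})(-1)^{\Phi^*(y_{p_1})}\Big| .
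\end{equation}
Here $\fN=\{g\in\fF:\m(w^*;g)=0\text{ for all }w\in\cW\}$. A cube is \emph{admissible} if $p_i\ne p_i'$ for all $i$ and $f_1=1$ at every vertex.

Fix an admissible cube. Let $w$ lie in $\cW$ or be one of the words $(a_s,u,b_s)$. We claim that $\m(w^*;\rr_v)=0$ for all $v$. We may assume that $|w|\ge2$. Adjacent letters of $w^*$ are coprime. So by \eqref{relator} we need only show that $\m(w'^*;y_v)=0$ when $v$ divides an end letter of $w^*$ and $w'$ is $w$ with that letter removed. If $w'$ contains a variable, then $\m(w'^*;y_v)$ is a sum of an even number of terms, which are equal by \eqref{colour}. Otherwise $w'$ is a single fixed letter, and \eqref{orth} applies. This proves the claim.

All non-empty proper segments of these words lie in $\cW$. So the functions $\m(w^*;\cdot)$ descend to $\fG$. The segments of one word give the entries of a unipotent upper triangular representation of $\fG$ over $\F_2$. It follows that $\fN$ defines a normal subgroup of $\fG$ of bounded index, on which $\Phi^*$ is a conjugation-invariant homomorphism. Therefore
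\[
\theta=\mathrm{Ind}_\fN^{\fG}(-1)^{\Phi^*}=[\fG:\fN]\,\one_\fN\,(-1)^{\Phi^*}
\]
is a character of bounded degree. It factors through a quotient of bounded order, which is ramified only at primes dividing the letters.

Fix all coordinates of the cube except $p_2$, and write $\theta=\theta_{p_2}$. We show that these characters are pairwise orthogonal. With $q,q'$ as in \eqref{asym}, consider the iterated commutator
\[
g=[[\dots[[x_q,x_{p_2}],x_{p_3}],\dots,x_{p_k}],x_{q'}] .
\]
The series $g-1$ begins in degree $k+1$ with the corresponding Lie bracket of the $\xi$'s. Words in $\cW$ have length at most $k$, so $g\in\fN$. The only monomials of the bracket which neither begin nor end with a variable are $\xi_q\xi_{p_2}\cdots\xi_{p_k}\xi_{q'}$ and its reverse. Hence $\Phi^*(g)=1$ by \eqref{asym}, and translation by $g$ changes the sign of $\theta_{p_2}$. For another admissible value $\tilde p_2$, no letter is divisible by $p_2$. Since $g$ lies in the normal closure of $x_{p_2}$, translation by $g$ fixes $\theta_{\tilde p_2}$. So the two characters are orthogonal.

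We have $\#I_i=P_iX^{-o(1)}$. Lemma~\ref{lem:sieve} now shows that the right side of \eqref{cube} is $O(X^{-\kappa})$. This proves Proposition~\ref{prop:two} for $k\ge2$.

\subsection{Cancellation for $k=1$}
Here $\Phi=\sum_s\m(a_s,b_s;\cdot)$, and we need the average over $\Gamma$. Changing the sign of $t_l$, or of $\lambda_s$, multiplies $\Psi(\Theta)$ by $-1$ to the power
\begin{equation}\label{signs}
\sum_s\one_{l\mid b_s}[a_s/l],\qquad\text{respectively}\qquad\beta_s(\phi(a_s))\bmod2 .
\end{equation}
So the average over $\Gamma$ vanishes on the whole class unless all these exponents are zero, in which case it equals $\Psi(\Theta)$. Assume that they are zero. By \eqref{relator},
\[
\Phi(\rr_v)=\sum_s\big(\one_{v\mid b_s}\m(a_s;y_v)+\one_{v\mid a_s}\m(b_s;y_v)+\nu_v\one_{v\mid a_s}\one_{v\mid b_s}\big).
\]
For $v=l$ this is the first quantity in \eqref{signs}. By \eqref{left} and \eqref{right} it is the second for $v=q_s$ with $s\ge1$, and it is zero for all other $v$. Hence $\Phi(\rr_v)=0$ for all $v$, and $\Phi$ descends to $\fG$.

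Let $p_1$ vary within the class while the other primes are frozen. Write $\sim$ for equality up to a quantity independent of $p_1$. By \eqref{fox}, \eqref{normal} and \eqref{shuffle},
\[
\sum_s\beta_s(\Theta\lambda_s)=\sum_s\beta_s\rho(\lambda_s)\sim2\sum_s\m(p_1,b_s;a_s)\sim2\sum_s\m(b_s,p_1;a_s)\pmod4 .
\]
Sum the identity \eqref{coef}, which holds for any word, over the words $(a_s,b_s,p_1)$. The left side is $\Phi(x_\infty)\nu_{p_1}\sim0$. The terms with $w_2=(a_s,b_s)$ add up to $\sum_vC_v(\emptyset,p_1)\Phi(\rr_v)=0$. The terms with $w_2=(b_s,p_1)$ vanish for $v=p_1$ by \eqref{orth}. For $v\mid b_s$ they involve $p_1$ only through the prescribed symbols $\m(p_1;y_v)$. The same is true of the terms with $h=2$ in \eqref{relator} when $w_2$ is the whole word. We conclude that $\sum_s\m(b_s,p_1;a_s)\sim\Phi(y_{p_1})$. Thus $\Psi(\Theta)$ is $(-1)^{\Phi(y_{p_1})}$ times a factor independent of $p_1$.

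Now let the anchor $q=q_{s_0}$ vary as well. Let $J_1\subseteq I_1$ be defined by the prescribed symbols with the prime factors of $nc/(p_1q)$. For each value of $q$ occurring in the class, let $\fN\subseteq\fG$ be the common kernel of the homomorphisms $\m(a_s;\cdot)$ and $\m(b_s;\cdot)$. Since $q\mid a_{s_0}$, equation \eqref{orth} shows that $p_1\in J_1$ has the prescribed symbol with $q$ exactly when $y_{p_1}\in\fN$. So the sum of $\Psi(\Theta)$ over $p_1$ and $q$ is at most
\[
\sum_q\Big|\sum_{p_1\in J_1}\theta_q(p_1)\Big|,\qquad\text{where }\theta_q=\mathrm{Ind}_\fN^\fG(-1)^\Phi=[\fG:\fN]\,\one_\fN\,(-1)^\Phi .
\]
By \eqref{asym}, translation by $[x_q,x_{q'}]$ changes the sign of $\theta_q$. It fixes $\theta_{\tilde q}$ for $\tilde q\ne q$. So the $\theta_q$ are pairwise orthogonal, and Lemma~\ref{lem:sieve} completes the proof of Proposition~\ref{prop:two}. \qed

\section{Optimality of the range}\label{s:sharp}

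\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) We have $\dim T/2T\ge\omega(c)-1\gg\log X$. So there is a fixed $j$ for which $T/2T$ has at least $X^2$ subspaces $Y$ of dimension $j$ when $X$ is large. These pairs $(j,Y)$ have equal predicted masses, whose total tends to $\eta_\infty\eta_j^{-2}2^{-j^2}>0$. At most $X$ of them are attained by fields.

(ii) Let $A(X)\to\infty$. Put
\[
B=\min(A(X)-2,\cL),\qquad y=(\log X)^B,\qquad s=\lfloor B^{-1/2}\log X\rfloor .
\]
Choose $s$ primes independently and uniformly among the $l\in(e^{100y},2e^{100y}]$ with $l\equiv1\pmod{4p}$ for all odd $p\le y$. Let $c$ be the product of the distinct primes chosen. Then $\omega(c)=o(\log X)$ and $\log c\le(\log X)^{A(X)}$ for large $X$. Let $R$ be the type in which every $l\mid c$ splits.

If $n$ has no prime factor above $y$, then it has type $R$ and $\phi$ vanishes on all its divisors, so $\delta_K=0$. There are at least $X^{1-2/B}$ such fields. To see this, multiply $h$ distinct primes $p\le y$ with $p\equiv3\pmod4$, where $h$ is the largest odd integer up to $\log X/\log y$.

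Suppose that $n\le X$ has a prime factor above $y$. By \eqref{qrh}, the primes in our interval are equidistributed in the reduced classes to every modulus up to $e^{2y}$. So each chosen prime splits in $\Q(\sqrt{-n})$ with probability at most $2/3$. For some choice of the primes, at most $X(2/3)^s=o(X^{1-2/B})$ of these $n$ therefore have type $R$. Then $\delta_K=0$ for a proportion $1-o(1)$ of $\cF(R;X)$. As $T\ne0$, the predicted proportion is at most $(1+\eta_\infty)/2<1$.
\end{proof}

\end{document}
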